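\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\e}{\mathrm e}
\newcommand{\rd}{\mathrm d}
\newcommand{\jr}{\langle\rho\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wind}{wind}

\title{\Large\bf Non-uniqueness for a Coefficient Inverse Problem\\
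for Hyperbolic Equations with Zero Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bukhgeim--Klibanov method recovers a coefficient of a hyperbolic equation
from one measurement, provided that the initial state satisfies a non-vanishing
condition in the whole domain. We show that this condition cannot be replaced by
the assumption that a medium at rest is excited by a non-zero boundary input. In
a ball of any dimension $n\ge2$ we construct two different smooth potentials,
arbitrarily close to zero, and a smooth input for which the responses agree on
the whole boundary at all times. The same holds for two wave speeds arbitrarily
close to a constant. For $n\ge3$ one pair of media admits infinitely many such
inputs, one for each angular mode. Moreover, every complex number is an interior
transmission eigenvalue of the pair. The proof is based on a mirror symmetry and
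an index formula.

\medskip\noindent{\bf Keywords}\quad Coefficient inverse problem, Hyperbolic
equation,\noindent Single measurement, Non-uniqueness, Transmission eigenvalue
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a smooth bounded domain with exterior normal
$\nu$. For real coefficients $p,q\in C^\infty(\ov\Om)$ with $p>0$, a wave
generated from the boundary in a medium at rest satisfies
\begin{equation}\label{ibvp}
\begin{cases}
p(x)\pa_t^2u-\Delta u+q(x)u=0 & \mbox{in }\Om\times(0,\infty),\\
u=\pa_tu=0 & \mbox{in }\Om\times\{0\},\\
u=h & \mbox{on }\pa\Om\times(0,\infty).
\end{cases}
\end{equation}
Here $p^{-1/2}$ is the wave speed and $q$ is the potential. This paper concerns
the following question.

\begin{prob}\label{prob}
Let $h\not\equiv0$ be an arbitrary smooth input. Does the single measurement
$\pa_\nu u|_{\pa\Om\times(0,\infty)}$ determine

{\bf Case (I).} the potential $q$, when $p=1$, or

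{\bf Case (II).} the coefficient $p$, when $q=0$?
\end{prob}

In seismic and ultrasonic testing one can act on a body only from outside, so
zero is the natural initial state. The problem is also the main source of inverse
source problems. Indeed, the difference of two solutions satisfies a wave
equation with right-hand side $f(x)R(x,t)$, where $f$ is the difference of the
coefficients and $R$ is one of the solutions or its second time derivative.

Bukhgeim and Klibanov \cite{BK} proved uniqueness for such problems by Carleman
estimates. For stability we refer to Imanuvilov and Yamamoto \cite{IY}, Stefanov
and Uhlmann \cite{SU} and the monograph of Bellassoued and Yamamoto \cite{BY}.
Jiang, Liu and Yamamoto \cite{JLY}, whose work is our starting point, treated
time-dependent principal parts. These results assume $R(x,0)\ne0$ wherever $f$ is
to be found, and this excludes \eqref{ibvp}. For an arbitrary function $R$ some
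such hypothesis is clearly needed. In the coefficient problem, however, $R$ is
itself a wave in a time-independent medium. Whether the hypothesis can then be
removed is a long-standing question, discussed for instance in Klibanov \cite{K}
and in \cite{BY}.

The positive results for zero initial data use many inputs or special ones. The
responses to all inputs determine the potential (Rakesh and Symes \cite{RSy}).
Rakesh and Salo \cite{RS} showed that two opposite plane waves suffice, and
Filippas and Oksanen \cite{FO} recently studied a related formally determined
problem in Lorentzian geometry. Helin, Lassas and Oksanen \cite{HLO} and
Feizmohammadi and Kian \cite{FK} designed single sources that encode infinitely
many experiments. We know of no earlier example in which a non-zero input fails
to distinguish two potentials or two wave speeds, when the whole boundary is
observed for all times.

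By the Laplace transform, Problem \ref{prob} is related to the discreteness of
interior transmission eigenvalues; Finch and Hickmann \cite{FH} used this link in
thermoacoustic tomography. Discreteness is known when the contrast stays away
from zero near the boundary (see Sylvester \cite{Sy} and Cakoni, Colton and
Haddar \cite{CCH}). For a contrast that changes sign on the boundary,
Bonnet-Ben Dhia and Chesnel \cite{BC} showed by Mellin analysis that the Fredholm
property can be lost.

In this paper, we answer Problem \ref{prob} in the negative in both cases, with
smooth coefficients and smooth inputs in a ball. The two media are mirror images
of each other, so the difference of their response operators maps even inputs to
odd outputs. We design the contrast so that the corresponding boundary value
problem has positive index on a space of functions that vanish to infinite order
at the equator. It then has a kernel at every frequency. We select a holomorphic
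family in these kernels with subexponential growth, and transform it into a wave
that starts from rest. Forcing a kernel by an anticommuting symmetry is a
familiar device for Dirac operators. The other classical tools that we use are
Kondrat'ev's theory \cite{Ko}, ellipticity with a parameter in the sense of
Agranovich and Vishik \cite{AV}, and regularized determinants. The inputs are
produced by the construction. Uniqueness for a prescribed input, such as a plane
wave or a point source, is not decided here.

Section \ref{sec-main} collects some known facts and states the main theorem.
The coefficient is constructed in Section \ref{sec-con}, and the theorem is
proved in Section \ref{sec-proof}. Section \ref{sec-rem} contains concluding
remarks. A resolvent estimate needed in Section \ref{sec-proof} is proved in
Appendix \ref{sec-app}.

\section{Preliminaries and Main Result}\label{sec-main}

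From now on $\Om$ is the unit ball, $x=(x',x_n)$, and
$E:=\pa\Om\cap\{x_n=0\}$ is the equator. For comparison, we recall the classical
uniqueness theorem in this setting.

\begin{lem}[see \cite{BK,BY}]\label{lem-BK}
Let $T>2$, and let $u_1,u_2$ be smooth solutions of $(\pa_t^2-\Delta+q_j)u_j=0$
on $\ov\Om\times[0,T]$ with the same initial data and the same Cauchy data on
$\pa\Om\times(0,T)$. If $u_1(\,\cdot\,,0)$ has no zero in $\ov\Om$, then
$q_1=q_2$.
\end{lem}

We shall use two facts from operator theory. A bounded operator is semi-Fredholm
if its range is closed and its kernel or cokernel is finite dimensional. Its
index is $\ind=\dim\ker-\dim\operatorname{coker}$, which may be infinite. We
write $\mathfrak S_m$ for the Schatten classes.

\begin{lem}\label{lem-op}
{\rm(a) (see Kato \cite[Section IV.5]{Ka})} The semi-Fredholm property and the
index are preserved by compact perturbations and by sufficiently small bounded
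perturbations.

{\rm(b) (see Dunford and Schwartz \cite[Section XI.9]{DS})} Let $m\ge1$ be an
integer. The regularized determinant $D(K):=\det_m(I-K)$ depends only on the
eigenvalues of $K\in\mathfrak S_m$, and $D(K)\ne0$ if and only if $I-K$ is
invertible. Both $D(K)$ and $D(K)(I-K)^{-1}$ extend holomorphically to all of
$\mathfrak S_m$, and
\[|D(K)|+\|D(K)(I-K)^{-1}\|\le C_m\exp\big(C_m\|K\|_{\mathfrak S_m}^m\big).\]
\end{lem}

Fix an orthonormal basis $Y_1,Y_2,\ldots$ of $L^2(S^{n-2})$ consisting of real
spherical harmonics. For $n=2$ it consists of the even and the odd function on
$S^0=\{\pm1\}$. A function is \emph{of type $k$} if it is the product of
$Y_k(x'/|x'|)$ and a function that depends on $x'$ only through $|x'|$.

\begin{thm}\label{thm}
Let $n\ge2$. There is a real function $f\in C^\infty(\ov\Om)$, odd in $x_n$ and
positive on $\pa\Om\cap\{x_n>0\}$, with the following properties. Let
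$\ve_1,\ve_2\in\R$ satisfy $|\ve_1f|\le\frac12$, and put
\[p_\pm:=1\pm\ve_1f,\qquad q_\pm:=\pm\ve_2f.\]

{\rm(a)} For every $k$ there is a real input $h\in C^\infty(\pa\Om\times\R)$ of
type $k$, which vanishes for $t\le0$ but does not vanish identically on any
interval $(0,T)$, such that the solutions $u_\pm$ of \eqref{ibvp} with
coefficients $(p_\pm,q_\pm)$ are smooth and satisfy
\[\pa_\nu u_+=\pa_\nu u_-\quad\mbox{on }\pa\Om\times(0,\infty).\]

{\rm(b)} For every $k$ and every $s\in\C$ there are non-zero
$U_\pm\in C^\infty(\ov\Om)$ of type $k$ such that
\begin{equation}\label{itp}
(s^2p_\pm-\Delta+q_\pm)U_\pm=0\ \mbox{ in }\Om,\qquad
U_+=U_-,\quad\pa_\nu U_+=\pa_\nu U_-\ \mbox{ on }\pa\Om.
\end{equation}

{\rm(c)} There are real $u,R\in C^\infty(\ov\Om\times\R)$, vanishing for $t\le0$,
such that $R\not\equiv0$ and
\[(\pa_t^2-\Delta)R=0,\qquad(\pa_t^2-\Delta)u=f(x)R(x,t),\qquad
u=\pa_\nu u=0\ \mbox{ on }\pa\Om\times\R.\]
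\end{thm}

The choices $\ve_1=0\ne\ve_2$ and $\ve_1\ne0=\ve_2$ in (a) settle Cases (I) and
(II). The parameters can be arbitrarily small, and neither the geometry nor the
observation time is an obstruction. In Case (I), the only hypothesis of Lemma
\ref{lem-BK} that fails is the one on $u_1(\,\cdot\,,0)$. Inputs of different
types are mutually orthogonal in $L^2(\pa\Om)$ at any two times. For $n\ge3$ we
thus have infinitely many experiments, not related by delays or filtering in
time, which together fail to distinguish the two media. Part (c) says that the
inverse source problem of \cite{JLY} is not uniquely solvable without the
condition on $R(\,\cdot\,,0)$, even when $R$ is a non-zero free wave.

Throughout, $C$ and $c_0$ denote positive constants that do not depend on $s$.

\section{Construction of the Coefficient}\label{sec-con}

\subsection{Reduction to a system on a cylinder}

Put $\kappa=\kappa(s):=\ve_1s^2+\ve_2$. If
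\begin{equation}\label{sys}
(\Delta-s^2)w=fv,\quad(\Delta-s^2)v=\kappa^2fw\ \mbox{ in }\Om,\qquad
w=\pa_\nu w=0\ \mbox{ on }\pa\Om,
\end{equation}
then $U_\pm=v\pm\kappa w$ solve \eqref{itp}. We look for $w$ odd and $v$ even in
$x_n$.

Introduce toroidal coordinates $\rho\ge0$ and
$\theta\in J:=[-\frac\pi2,\frac\pi2]$ by
\[|x'|=r\sinh\rho,\qquad x_n=r\sin\theta,\qquad
r:=(\cosh\rho+\cos\theta)^{-1}.\]
They identify $\ov\Om\setminus E$ with $M:=\mathbb H^{n-1}\times J$, where $\rho$
is the distance from the origin in hyperbolic space, and $\mathbb H^1=\R$. The
Euclidean metric is $r^2$ times the product metric. The function $r$ is
comparable to $\e^{-\rho}$ and to the distance from $E$, and
$|\nabla^jr|\le C_jr$. Here and below $\nabla$ and Sobolev spaces refer to the
product metric, which has bounded geometry. Conformal covariance gives
\[\Delta\big(r^{1-n/2}U\big)=r^{-1-n/2}\cL U,\qquad
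\cL:=\pa_\theta^2+\Delta_{\mathbb H^{n-1}}+\tfrac14(n-2)^2.\]

A \emph{profile} is a real odd function in $C^\infty(J)$ that equals $1$ on
$[\frac\pi4,\frac\pi2]$. Let $A(\rho),B(\rho)$ be real smooth functions vanishing
near $\rho=0$. Let $F(\rho,\theta)$ be a smooth family of profiles, independent
of $\rho$ near $\rho=0$. We set
\begin{equation}\label{subst}
f=r^{-2}\e^{A-B}F,\qquad w=r^{1-n/2}\e^{-B}W,\qquad v=r^{1-n/2}\e^{-A}V.
\end{equation}
The equations in \eqref{sys} become $P(s)\Phi=0$ for $\Phi=(W,V)$, where
$P(s):=P-\cV(s)$ and
\begin{align*}
P\Phi&:=\big(\e^B\cL(\e^{-B}W)-FV,\ \e^A\cL(\e^{-A}V)\big),\\
\cV(s)\Phi&:=\big(s^2r^2W,\ s^2r^2V+\beta FW\big),\qquad
\beta:=\kappa^2\e^{2(A-B)}.
\end{align*}
For a fixed $k$, consider pairs of type $k$ whose first component is odd and
whose second component is even in $\theta$. Let $\cY$ be the space of such pairs
in $H^2(M)\times L^2(M)$. Let $\cX$ be the space of such pairs $(W,V)$ in
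$H^4(M)\times H^2(M)$ with $W=\pa_\theta W=0$ on $\pa M$.

The operator $P$ is elliptic in the following sense. Under these boundary
conditions, for concentric balls $O\Subset O'$ of $M$ with fixed radii and
$j\ge0$,
\begin{equation}\label{ell}
\|\Phi\|_{H^{j+4}\times H^{j+2}(O)}\le
C\big(\|P\Phi\|_{H^{j+2}\times H^j(O')}+\|\Phi\|_{H^{j+3}\times H^{j+1}(O')}\big),
\end{equation}
and the corresponding regularity statement holds. The constant is polynomial in
bounds for finitely many derivatives of $A',B',F$ on $O'$. In the interior this
follows by estimating first $V$ and then $W$. Near $\pa M$ we have $F=\pm1$, so
the first equation expresses $V$ through $W$. The second then becomes a Dirichlet
problem for $W$ with principal part $\cL^2$.

In $\{\rho\ge1\}$ we divide functions of type $k$ by $Y_k$ and multiply them by
$(\sinh\rho)^{n/2-1}$. The Sobolev norms become equivalent to those on the strip
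$\R\times J$, and in this section we use the strip norms on $\{\rho\ge1\}$. The
operator $\cL$ becomes $\pa_\rho^2+\pa_\theta^2$ plus a constant multiple of
$\sinh^{-2}\rho$. With $\jr:=(1+\rho^2)^{1/2}$, this last term is compact from
$\jr\cX$ to $\cY$. By Lemma \ref{lem-op}(a), we may and do delete it for
$\rho\ge2$ when we compute indices.

\subsection{An index formula}

Let $e=(a,b,F)$, where $a,b\in\R$ and $F$ is a profile. On the strip define
\[P_e(W,V):=\big(((\pa_\rho-b)^2+\pa_\theta^2)W-FV,\
((\pa_\rho-a)^2+\pa_\theta^2)V\big),\]
acting between the analogues of $\cX$ and $\cY$. Put $c:=\frac{b-a}2$,
$z_e:=\frac{a+b}2$ and
\begin{align}
S_F(z)&:=\int_0^{\pi/2}F(\theta)\sin(2z\theta)\,\rd\theta,\nonumber\\
m(z)&:=\int_0^{\pi/2}F(\theta)\cos((z-c)\theta)\,
\frac{\sin((z+c)\theta)}{z+c}\,\rd\theta
=\frac{S_F(z)+S_F(c)}{2(z+c)}.\label{symbol}
\end{align}
These functions are entire. Since $F=1$ on $[\frac\pi4,\frac\pi2]$, we have,
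uniformly in vertical strips,
\begin{equation}\label{asym}
S_F(z)\sim-\frac{\e^{\mp i\pi z}}{4z},\qquad
m(z)\sim-\frac{\e^{\mp i\pi z}}{8z^2}\qquad(\im z\to\pm\infty).
\end{equation}
We call $e$ \emph{regular} if $m$ has no zero on the line $\re z=z_e$. By
\eqref{asym}, the increment of $\arg m$ along this line, oriented upwards, is
then
\[2\pi\big(\wind(e)-z_e\big)\]
for an integer $\wind(e)$. If the line is moved to the right by adding the same
constant to $a$ and $b$, then $\wind(e)$ increases by the number of zeros
crossed. This follows from the argument principle and \eqref{asym}.

\begin{lem}\label{lem-ind}
Let $e$ be regular. Then $P_e$ is invertible. If $(A',B',F)=e$ for large $\rho$,
then $P:\cX\to\cY$ is a Fredholm operator of index $-\wind(e)$, for every
type $k$.
\end{lem}

\begin{proof}
{\bf Step 1.} On functions $\e^{-(z-z_e)\rho}(W(\theta),V(\theta))$, the equation
$P_e\Phi=g$ reduces to
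\begin{equation}\label{pencil}
W''+(z+c)^2W-FV=g_1,\qquad V''+(z-c)^2V=g_2.
\end{equation}
On $[0,\frac\pi2]$ the side conditions are $V'(0)=0$,
$W(\frac\pi2)=W'(\frac\pi2)=0$ and $W(0)=0$. Given $g$ and $V(0)$, the first
three determine $V$ and then $W$, holomorphically in $z$. Variation of constants
shows that $W(0)$ equals $m(z)V(0)$ plus a linear functional of $g$. Hence
\eqref{pencil} is uniquely solvable exactly when $m(z)\ne0$, and the algebraic
multiplicity of an eigenvalue $z$ is its order as a zero of $m$.

Apply the strip version of \eqref{ell} to these exponential functions. For large
$|\im z|$ in a vertical strip the last term is absorbed. So the inverse of
\eqref{pencil} is uniformly bounded there, in the Sobolev norms with parameter
$|z|$. The Fourier transform in $\rho$ now shows that $P_e$ is invertible.

Using $P_e^{-1}$ for large $\rho$ and \eqref{ell} elsewhere, we bound
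$\|\Phi\|_\cX$ by $\|P\Phi\|_\cY$ and the $H^3\times H^1$ norm of $\Phi$ on a
compact set. Thus $P$ is semi-Fredholm with finite dimensional kernel. The
triples $(A,B,F)$ with a given $e$ form a convex set, so the index depends only
on $e$. We denote it by $\ind(e)$.

{\bf Step 2.} Suppose that $e'=(a+\tau,b+\tau,F)$ is also regular, where
$\tau>0$. Then $\ind(e')$ is the index of $P:\cX_\tau\to\cY_\tau$, where
$\cX_\tau:=(\cosh\rho)^{-\tau}\cX$ and $\cY_\tau:=(\cosh\rho)^{-\tau}\cY$. Let
$\mathcal S$ be the space of exponential polynomial solutions of $P_e\Phi=0$
belonging to the eigenvalues with $z_e<\re z<z_{e'}$, cut off to large $\rho$. By
Step 1,
\[\dim\mathcal S=\wind(e')-\wind(e).\]
If $\Phi\in\cX$ and $P\Phi\in\cY_\tau$, then $\Phi\in\cX_\tau\oplus\mathcal S$.
This is Kondrat'ev's expansion \cite{Ko}. It is obtained by cutting $\Phi$ off to
large $\rho$ and moving the contour in the Fourier inversion formula, which the
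bounds of Step 1 allow. Also $\cY=P\cX+\cY_\tau$, because $P_e^{-1}$ solves the
equation up to a compactly supported error. Therefore $P:\cX\to\cY$ and
$P:\cX_\tau\oplus\mathcal S\to\cY_\tau$ have the same kernel and isomorphic
cokernels. We obtain $\ind(e)=\ind(e')+\dim\mathcal S$.

Consequently $\ind(e)+\wind(e)$ depends only on $(c,F)$. Each $(c,F)$ admits a
line without zeros. This line stays free of zeros under small changes of $(c,F)$,
and neither term changes. Since the pairs $(c,F)$ form a convex set,
$\ind(e)+\wind(e)$ is constant.

{\bf Step 3.} Take $A=B=0$ and a profile $F\ge0$ on $[0,\frac\pi2]$, independent
of $\rho$. By \eqref{symbol}, $m>0$ on the imaginary axis, so $\wind(e)=0$. The
self-adjoint operator $-\Delta_{\mathbb H^{n-1}}-\frac14(n-2)^2$ is non-negative.
Its spectral decomposition turns $P$, with no term deleted, into the family
\eqref{pencil} with $c=0$ and $z\in i\R$. This family is uniformly invertible by
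Step 1. Hence $P$ is invertible and the constant is zero.
\end{proof}

\subsection{Profiles with positive index}

By \eqref{subst}, the coefficient and the solution have many derivatives at $E$
when $b-a$ and $a$ are large. Increasing these numbers for a fixed profile
usually lowers the index. The next lemma shows that the profile can compensate
for this.

\begin{lem}\label{lem-prof}
There is a smooth family of profiles $F_a$, $a\ge1$, such that
$e(a):=(a,21a,F_a)$ is regular and $\wind(e(a))=-1$.
\end{lem}

\begin{proof}
Here $c=10a$ and $z_e=11a$. We first construct a model for $S_F$ and then
approximate it.

{\bf Step 1.} In the strip $|\re\zeta|<\frac\pi2$ we have $\re\cos\zeta>0$. Put
\[\varphi(\zeta):=\frac{\sin\zeta}{\sqrt{\cos\zeta}},\qquad
S^0:=2\varphi-\varphi^3.\]
These functions are odd, and real on the real axis. We have
$\varphi^2=1/\cos\zeta-\cos\zeta$. The equation $\varphi^2=\pm2i$ would give
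$\cos\zeta=\mp i$, so $\varphi$ omits the values $1\pm i$. The equation
$\varphi^2=4$ holds only at $\pm\zeta_0$, where
$\zeta_0:=\arccos(\sqrt5-2)<1.4$, and $\varphi(\zeta_0)=2$. Hence
$S^0(\zeta_0)=-4$, and
\begin{equation}\label{cubic}
S^0(\zeta)+S^0(\zeta_0)=-(\varphi+2)(\varphi-1-i)(\varphi-1+i)
\end{equation}
vanishes only at $\zeta=-\zeta_0$. Moreover
$S^0(\zeta)\sim\pm i\,2^{-3/2}\e^{\mp3i\zeta/2}$ as $\im\zeta\to\pm\infty$.

{\bf Step 2.} Since $1.1\,\zeta_0<\frac\pi2$, the function $S^0(\zeta_0z/c)$ is
holomorphic in a strip slightly wider than $\Sigma:=\{|\re z|\le11a\}$. For large
$L$ put
\[\omega(z):=\sqrt{L^2-z^2},\qquad
\mathcal E(z):=\frac L{\omega(z)}
\exp\Big(\Big(\pi-\frac{3\zeta_0}{2c}\Big)(\omega(z)-L)\Big).\]
As $L\to\infty$, $\mathcal E\to1$ locally uniformly. On $\Sigma$ we have
$\re\omega=|\omega|+O(1/L)$ and $|\omega|\ge L-O(1/L)$, so
$|\mathcal E|\ge\frac12$ there for large $L$. For fixed $L$,
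$\omega=\mp iz+O(1/|z|)$ as $\im z\to\pm\infty$. Hence there is $\gamma_a>0$ such
that the odd function
\[S^a(z):=\gamma_a\,S^0(\zeta_0z/c)\,\mathcal E(z)\]
has the asymptotics of $S_F$ in \eqref{asym}.

For large $L$ we have $S^a(c)<0$, and $T^a(z):=S^a(z)+S^a(c)$ has no zero in
$0\le\re z\le11a$. Indeed, outside a compact set independent of $L$ we have
$|S^0\mathcal E|>5>|S^a(c)|/\gamma_a$. On that compact set $T^a/\gamma_a$
converges uniformly to the function \eqref{cubic}. The threshold for $L$ is
locally bounded in $a$, so we can choose $L$ continuously in $a$.

On the imaginary axis $S^a$ is purely imaginary and runs from $-i\infty$ to
$+i\infty$. Since $S^a(c)<0$, the argument of $T^a$ changes by $-\pi$, while that
of $z+c$ changes by $\pi$. So $\arg(T^a(z)/(z+c))$ has increment $-2\pi$ on
$\re z=0$. By the argument principle, its increment on $\re z=11a$ is
$2\pi(-1-11a)$. It follows that $(a,21a,F)$ is regular with $\wind=-1$ for every
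profile $F$ satisfying
\begin{equation}\label{rouche}
|S_F(z)+S_F(c)-T^a(z)|<|T^a(z)|\qquad(\re z=11a).
\end{equation}

{\bf Step 3.} We show that such profiles exist. Let $\mathcal B$ be the Banach
space of continuous functions $g$ on $\Sigma$ for which
$(1+|z|)\e^{-\pi|\im z|}|g(z)|$ tends to zero at infinity, normed by the supremum
of this quantity. Fix a profile $F_*$. Then $g:=S^a-S_{F_*}\in\mathcal B$. We
claim that $g$ lies in the closure of
$\{S_\phi:\phi\in C_0^\infty(0,\frac\pi4)\}$.

Suppose that a continuous functional annihilates this set. Then it annihilates
$\sin(2z\theta)$ for $0<\theta<\frac\pi4$. The map $\theta\mapsto\sin(2z\theta)$
is holomorphic from $\{|\re\theta|<\frac\pi2\}$ to $\mathcal B$. So the
functional annihilates $\sinh(\tau z)$ for every $\tau\in\R$. For $\epsilon>0$,
the odd function $g(z)\e^{\epsilon z^2}$ has Gaussian decay in a strip
$|\re z|\le a'$ with $a'>11a$. Fourier inversion gives
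\[g(z)\e^{\epsilon z^2}=\int_\R g_\epsilon(\tau)\sinh(\tau z)\,\rd\tau,\qquad
|g_\epsilon(\tau)|\le C_\epsilon\e^{-a'|\tau|},\]
and the integral converges in $\mathcal B$. Since $g\,\e^{\epsilon z^2}\to g$ in
$\mathcal B$ as $\epsilon\to0$, the functional annihilates $g$. The claim follows
from the Hahn--Banach theorem.

As $g(\bar z)=\ov{g(z)}$, we may take $\phi$ real. On $\re z=11a$ we have
$|T^a(z)|\ge c_0\e^{\pi|\im z|}/(1+|z|)$. Hence $F=F_*+\phi$, with $\phi$
extended as an odd function, satisfies \eqref{rouche} for a suitable $\phi$.

Condition \eqref{rouche} is convex in $F$. For fixed $F$ it is open in $a$,
because the quotient of its two sides tends to zero at infinity, locally
uniformly in $a$. A partition of unity in $a$ now gives the smooth family.
\end{proof}

\subsection{A smooth coefficient}

To obtain infinite smoothness we let $a$ tend to infinity very slowly with
$\rho$. For a smooth function $a(\rho)\ge1$ that equals $1$ on $[0,2]$, we take
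\begin{equation}\label{choice}
A'(\rho)=a(\rho)\ \mbox{ for }\rho\ge1,\qquad B=21A,\qquad
F(\rho,\,\cdot\,)=F_{a(\rho)},
\end{equation}
with $A$ fixed on $[0,1]$. Let $\cD$ be the Hilbert space
$\{\Phi\in\jr\cX:P\Phi\in\cY\}$ with the graph norm.

\begin{prop}\label{prop-static}
The function $a$ can be chosen so that $a(\rho)\to\infty$ as $\rho\to\infty$,
\begin{equation}\label{slow}
|\nabla^ja|+|\nabla^jF|\le C_j\jr\qquad(j\ge0),
\end{equation}
and, for every type $k$, the operator $P:\cD\to\cY$ is semi-Fredholm with finite
dimensional cokernel and positive index.
\end{prop}

\begin{proof}
We shall choose numbers $1=a_1<a_2<\cdots$, among which all positive integers
occur, and points $2=\rho_1<\rho_1'<\rho_2<\rho_2'<\cdots$ at mutual distances at
least $1$. Put $\ell_j:=\rho_{j+1}-\rho_j'$. Fix a smooth non-decreasing function
$\eta$ on $[0,1]$ that equals $0$ near $0$ and $1$ near $1$, and put
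$\eta_j:=\eta((\rho-\rho_j')/\ell_j)$. We define
\[a=a_j\ \mbox{ on }[\rho_j,\rho_j'],\qquad
a=a_j+(a_{j+1}-a_j)\eta_j\ \mbox{ on }[\rho_j',\rho_{j+1}].\]
For $j\ge2$, let $\psi_j$ equal $\sin(\frac\pi2\eta_{j-1})$ on
$[\rho_{j-1}',\rho_j]$, $1$ on $[\rho_j,\rho_j']$, $\cos(\frac\pi2\eta_j)$ on
$[\rho_j',\rho_{j+1}]$, and $0$ elsewhere. On the strip, the operators
$E_j:=(P\psi_j-\psi_jP_{e(a_j)})P_{e(a_j)}^{-1}$ do not depend on the type, and
\begin{equation}\label{Ej}
\|E_j\|\le C\big(a_{j+1}-a_{j-1}+\ell_{j-1}^{-1}+\ell_j^{-1}\big),
\end{equation}
where $C$ depends only on an upper bound for $a_{j+1}$.

Now consider type $k$, and let $i$ be the index with $a_i=k$. Let $P^k$ be the
operator on $M$ obtained by keeping $a=k$ for all $\rho\ge\rho_i$. It depends only
on the choices made up to $\rho_i$. By Lemmas \ref{lem-ind} and \ref{lem-prof} it
has index $1$. Its range has a complement $\cN$, of dimension $d$ say, consisting
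of smooth compactly supported pairs. We extend $P$ and $P^k$ by
\[\widehat P(\Phi,y):=P\Phi+y,\qquad\widehat P^k(\Phi,y):=P^k\Phi+y\qquad
(y\in\cN).\]
Then $\widehat P^k$ has a bounded right inverse $G^k$ and a kernel of dimension
$d+1$. We take $\rho_i'$ so large that the elements of $\cN$ vanish for
$\rho\ge\rho_i'$. Let $\psi$ equal $1$ on $[0,\rho_i']$, $\cos(\frac\pi2\eta_i)$
on $[\rho_i',\rho_{i+1}]$, and $0$ elsewhere. The operator
$E^k:=(\widehat P\psi-\psi\widehat P^k)G^k$ satisfies
\begin{equation}\label{Ek}
\|E^k\|\le C_k\|G^k\|\big(a_{i+1}-a_i+\ell_i^{-1}\big).
\end{equation}
Since $\psi^2+\sum_{j>i}\psi_j^2=1$, the operator
\[G:=\psi G^k\psi+\sum_{j>i}\psi_jP_{e(a_j)}^{-1}\psi_j\qquad\mbox{satisfies}
\qquad\widehat PG=I+E^k\psi+\sum_{j>i}E_j\psi_j.\]
Each error term takes values supported in the support of its cut-off. At most two
cut-offs overlap, and their derivatives are uniformly bounded. Hence there is an
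absolute constant $c_*>0$ such that $\|\widehat PG-I\|\le\frac12$ whenever the
norms in \eqref{Ej} and \eqref{Ek} are at most $c_*$.

We make the choices successively for $k=1,2,\ldots$. When $a$ has reached the
value $k=a_i$, the operator $G^k$ is known. (For $n=2$ and $k>2$ we omit the
conditions involving $P^k$.) We choose $\rho_i'$ large, then divide $[k,k+1]$
finely, and then take the corresponding $\ell_j$ large. In this way all the
bounds \eqref{Ej} and \eqref{Ek} can be kept below $c_*$. There are two further
requirements on the size of $\rho_i'$.

First, $\rho_i'$ must exceed $k+1$ and the suprema, over $1\le a\le k+1$, of
$\|P_{e(a)}^{-1}\|$ and of the derivatives of $F_a(\theta)$ in $(a,\theta)$ of
order at most $k$. This gives \eqref{slow}. It also shows that $G$ maps $\cY$ to
$\jr\cX\oplus\cN$ with norm at most $C(1+\|G^k\|)$, independently of $\rho_i'$ and
of later choices. So $G(\widehat PG)^{-1}$ is a right inverse of $\widehat P$ with
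a bound of the same form.

Second, take a basis of $\ker P^k$ and cut it off in $[\rho_i'-1,\rho_i']$. The
images of the resulting functions under $P$ tend to zero in $\cY$ as
$\rho_i'\to\infty$. Correcting them with the right inverse gives $d+1$ elements
of $\ker\widehat P$. They converge to the original basis in $\jr\cX\oplus\cN$. We
require $\rho_i'$ to be so large that they are linearly independent.

Thus $\widehat P:\cD\oplus\cN\to\cY$ is surjective and has index at least $d+1$.
Its restriction to $\cD$, a subspace of codimension $d$, has the asserted
properties.
\end{proof}

We fix this choice and define $f$ by \eqref{subst} and \eqref{choice}. Since
$A(\rho)/\rho\to\infty$, the factor $\e^{-A}$ is $O(r^N)$ for every $N$. A
Euclidean derivative costs one power of $r$. By \eqref{slow}, $f$ therefore
extends to an element of $C^\infty(\ov\Om)$ that vanishes to infinite order on
$E$. It is odd in $x_n$, and it is positive on the open upper hemisphere, where
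$F=1$.

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

We fix $k,\ve_1,\ve_2$. Proposition \ref{prop-static} will give solutions of
\eqref{sys} for every $s$. To pass to the time domain we must also control their
growth for $s$ close to the imaginary axis. Put
\[\alpha:=\frac1{14(n+1)},\qquad\delta:=\frac\alpha{10},\qquad
\Pi:=\{s\in\C:\ |s|>R_0,\ \re s>|s|^{1-\delta}\},\]
with $R_0$ large. For $s\in\Pi$ define functions on $M$ by
\[\sigma:=sr+s^\alpha,\qquad\lambda:=|s|r+|s|^\alpha,\qquad\xi:=|s|r/\lambda.\]
Then $\lambda/\sqrt2\le|\sigma|\le\lambda$. We use the norms
$\|U\|_{j,s}^2:=\sum_{l\le j}\|\lambda^{j-l}\nabla^lU\|_{L^2(M)}^2$ and the
operator $H:=\cL-\sigma^2$. The term $s^\alpha$ keeps the parameter large near
the equator without destroying holomorphy in $s$.

\begin{lem}\label{lem-res}
If $R_0$ is large, then for $s\in\Pi$ the operators
\[H:H^4(M)\cap H^1_0(M)\to H^2(M),\qquad
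Q:=H\circ H-\beta F^2:H^4(M)\cap H^2_0(M)\to L^2(M)\]
are invertible, and
\[\|H^{-1}g\|_{4,s}\le C|s|^{2\delta}\|g\|_{2,s},\qquad
\|Q^{-1}g\|_{4,s}\le C|s|^{4\delta}\|g\|_{0,s}.\]
\end{lem}

The proof is given in Appendix \ref{sec-app}. Both inverses are holomorphic in
$s$. They preserve type and parity, because $H$ and $Q$ commute with orthogonal
transformations of $x'$ and with the reflection in $\theta$.

Let $\cY_s$ be $\cY$ with the norm $(\|g_1\|_{2,s}^2+\|g_2\|_{0,s}^2)^{1/2}$, so
that $\|g\|_\cY\le C\|g\|_{\cY_s}\le C|s|^2\|g\|_\cY$.

\begin{lem}\label{lem-par}
There is a holomorphic family $G(s):\cY\to\cD$ on $\Pi$, of polynomial growth,
such that
\[P(s)G(s)=I-K(s),\qquad\|K(s)\|_{\mathfrak S_{n+1}(\cY_s)}^{n+1}\le C|s|^{1/2}.\]
\end{lem}

\begin{proof}
In this proof, a bound $O(\,\cdot\,)$ for a coefficient also applies to each of
its derivatives.

{\bf Step 1.} By Proposition \ref{prop-static} there is a bounded
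$G_0:\cY\to\cD$ with $PG_0=I-K_0$, where $K_0$ is a projection onto a finite
dimensional space of smooth compactly supported pairs. We use $G_0$ near the
equator.

Away from the equator we use Lemma \ref{lem-res}. Let $\psi(\theta)$ be smooth
and even, equal to $1$ for $|\theta|\le\frac\pi4$ and to $0$ near $\pm\frac\pi2$.
For $g\in\cY$ put
\begin{gather*}
U_0:=H^{-1}(\psi g_1),\qquad\tilde g:=(1-\psi^2)Fg_1,\qquad
U_1:=Q^{-1}(g_2+H\tilde g+\beta F\psi U_0),\\
G_1(s)g=(W,V):=(\psi U_0+FU_1,\ HU_1-\tilde g).
\end{gather*}
This pair has the parities and the boundary values required in $\cX$. We have
$\beta F=O(|s|^4r^4)$, so Lemma \ref{lem-res} and \eqref{slow} give
\begin{equation}\label{G1}
\|U_0\|_{4,s}+\|U_1\|_{4,s}+\|\jr^{-1}W\|_{4,s}+\|V\|_{2,s}
\le C|s|^{6\delta}\|g\|_{\cY_s}\le C|s|^\alpha\|g\|_{\cY_s}.
\end{equation}
Since $F\tilde g=(1-\psi^2)g_1$, a direct calculation gives
\begin{equation}\label{G1eq}
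HW-FV=g_1+[\cL,\psi]U_0+[\cL,F]U_1,\qquad HV-\beta FW=g_2.
\end{equation}

{\bf Step 2.} We join the two operators by the function
$\chi:=1-(s^\alpha/\sigma)^5$, which is holomorphic in $s$. Since
$s^\alpha/\sigma=1-sr/\sigma$,
\[\chi=O(\xi),\qquad1-\chi=O(|s|^{5\alpha}\lambda^{-5}),\qquad
\nabla\chi=O(\xi|s|^{5\alpha}\lambda^{-5}).\]
For $G(s):=\chi G_1(s)+(1-\chi)G_0$ we have $P(s)G(s)=I-K(s)$, where
\begin{equation}\label{K}
-K(s)=\chi(P(s)G_1-I)+[P,\chi]G_1-[P,\chi]G_0-(1-\chi)\cV(s)G_0-(1-\chi)K_0.
\end{equation}
Let $\cZ_s\subset\cY$ be the space with the norm
$(\|\xi^{-1/2}g_1\|_{3,s}^2+\|\xi^{-1/2}g_2\|_{1,s}^2)^{1/2}$. We claim that
\begin{equation}\label{KZ}
\|K(s)\|_{\cY_s\to\cZ_s}\le C|s|^{6\alpha}.
\end{equation}
Note that $\xi\le\min(1,C|s|\e^{-\rho})$, so that
$\xi^{1/2}\jr^N\le C_N(\log|s|)^N$ for each $N$.

The diagonal entries of $P(s)$ differ from $H$ by first order operators with
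coefficients $O(\jr^2)$, and by the function
$\sigma^2-s^2r^2=O(|s|^\alpha\lambda)$. The commutators in \eqref{G1eq} are of
first order with coefficients $O(\jr)$. The commutator $[P,\chi]$ is diagonal and
of first order, with coefficients $O(\xi\jr|s|^{5\alpha}\lambda^{-5})$. One
derivative, or one factor $\lambda$, lowers the index $j$ in
$\|\,\cdot\,\|_{j,s}$ by one. Hence \eqref{G1} and $\chi=O(\xi)$ bound the first
two terms in \eqref{K} by $C|s|^{2\alpha}(\log|s|)^C$.

For the next two terms we use that $G_0$ maps $\cY$ to $\jr\cX$, and that
$\|\lambda^{-j}U\|_{j,s}\le C\|U\|_{H^j(M)}$. The coefficient in the first
component of $\cV(s)$ is $O(\xi\lambda^2)$, and those in the second are
$O(\xi\lambda^4)$. The factor $\lambda^{-5}$ therefore leaves $\lambda^{-3}$ and
$\lambda^{-1}$, as required. So both terms are bounded by
$C|s|^{5\alpha}(\log|s|)^C$. The last term is bounded by $C|s|^{5\alpha}$, since
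$\xi\ge c_0$ on any fixed compact set. This proves \eqref{KZ}. Together with
\eqref{G1} and $PG=I-K+\cV G$, it also shows that $G(s)$ maps into $\cD$,
holomorphically and with polynomial growth.

{\bf Step 3.} Decompose the inclusion $\cZ_s\to\cY_s$ by a partition of unity
subordinate to the sets $\{|\rho-j|<1\}$, $j=0,1,\ldots$. On each of them
$\lambda$ and $\xi$ are comparable to constants $\lambda_j$ and $\xi_j$. For
$j\ge2$, functions of type $k$ on this set are identified with functions on a
fixed rectangle, with uniformly equivalent norms. The first two sets lie in a
fixed compact part of $M$. We extend functions from finitely many charts to tori
of dimension at most $n$. There, the inclusion between consecutive Sobolev spaces
with parameter $\lambda_j\ge1$ has singular values comparable to
$(\lambda_j^2+|l|^2)^{-1/2}$, where $l$ runs over a lattice. Thus the $j$th piece
has $\mathfrak S_{n+1}$ norm at most $C\xi_j^{1/2}$. Since
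$\sum_j\xi_j^{1/2}\le C\log|s|$, estimate \eqref{KZ} yields
$\|K(s)\|_{\mathfrak S_{n+1}(\cY_s)}\le C|s|^{7\alpha}$. Finally,
$7\alpha(n+1)=\frac12$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm}]
{\bf Step 1. Solutions at every frequency.} The operator $\cV(s):\cD\to\cY$ is
compact, because it is of lower order and its coefficients are $O(r^2)$. By
Proposition \ref{prop-static} and Lemma \ref{lem-op}(a), $P(s)$ has finite
dimensional cokernel and positive index for every $s\in\C$. In particular its
kernel is non-trivial.

Let $P(s)\Phi=0$. Applying \eqref{ell} repeatedly to $P\Phi=\cV(s)\Phi$, and using
\eqref{slow} and the Sobolev embedding, we get
$|\nabla^j\Phi|\le C_j((1+|s|)\jr)^{C_j}\|\Phi\|_\cD$. Therefore the functions
$w,v$ in \eqref{subst} vanish to infinite order on $E$, solve \eqref{sys}, and
satisfy
\begin{equation}\label{smooth}
\|(w,v)\|_{C^j(\ov\Om)}\le C_j(1+|s|)^{C_j}\|\Phi\|_\cD\qquad(j\ge0).
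\end{equation}
If $v=0$, then $(\Delta-s^2)w=0$ with zero Cauchy data, and so $w=0$. Hence
$\Phi\ne0$ implies $v\ne0$. As $v$ is the even part of $U_\pm=v\pm\kappa w$, this
proves (b).

{\bf Step 2. A holomorphic family.} Call a holomorphic function on $\Pi$
\emph{moderate} if its norm is at most $C\exp(C|s|^{1/2})$. Fix $s_0\in\Pi$. Let
$\cN$ be a complement of the range of $P(s_0)$, and let $d:=\dim\cN$. There are
linearly independent $\Phi_1^0,\ldots,\Phi_{d+1}^0\in\ker P(s_0)$. The operator
$\widehat P(s)(\Phi,y):=P(s)\Phi+y$ on $\cD\oplus\cN$ is surjective at $s_0$.
Since $I-K(s_0)$ has index zero, there is a finite rank operator
$N:\cY\to\cD\oplus\cN$ such that $I-K(s_0)+\widehat P(s_0)N$ is invertible. Put
\[\widehat G(s):=(G(s),0)+(s_0/s)^6N,\qquad
\widehat K(s):=I-\widehat P(s)\widehat G(s).\]
The norm of $\widehat P(s)N$ on $\cY_s$ is $O(|s|^6)$, so $\widehat K$ satisfies
the bound of Lemma \ref{lem-par}. It is holomorphic in $\mathfrak S_{n+1}$, being
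holomorphic in the operator norm and locally bounded in $\mathfrak S_{n+1}$.
Apply Lemma \ref{lem-op}(b) in $\cY_s$. It shows that $D(\widehat K)$ and
$D(\widehat K)(I-\widehat K)^{-1}$ are moderate. Hence so are
\[(\Phi_j,y_j):=D(\widehat K)\Big[(\Phi_j^0,0)
-\widehat G(I-\widehat K)^{-1}P(s)\Phi_j^0\Big]\in\ker\widehat P(s),
\qquad1\le j\le d+1.\]
We have $\Phi_j(s_0)=D(\widehat K(s_0))\Phi_j^0$, so the $\Phi_j(s)$ are linearly
independent near $s_0$.

As $\Pi$ is connected, the scalar moderate functions form an integral domain. The
$d+1$ vectors $y_j$ have $d$ components in this ring. So there are moderate
functions $b_j$, not all zero, with $\sum b_jy_j=0$. Then $\Phi:=\sum b_j\Phi_j$
is moderate, is not identically zero, and satisfies $P(s)\Phi(s)=0$. By
\eqref{smooth}, the corresponding solution $(w(s),v(s))$ of \eqref{sys} is
moderate in every $C^j(\ov\Om)$, and $v\not\equiv0$.

{\bf Step 3. Passage to the time domain.} For large $R_1$, the map
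$\zeta\mapsto\zeta+\zeta^{1-\delta/2}$ sends $\{\re\zeta\ge R_1\}$ injectively
into $\Pi$. Let $\Gamma$ be the image of the boundary line, oriented upwards. On
$\Gamma$ we have $\re s\le C|s|^{1-\delta/2}$. Put $\gamma:=1-\delta/4$ and
\[(\mathsf w,\mathsf v)(x,t):=\frac1{2\pi i}\int_\Gamma
\e^{st-s^\gamma}(w,v)(x,s)\,\rd s.\]
Since $\re s^\gamma\ge c_0|s|^\gamma$ in $\Pi$, the integral converges with all
its derivatives for every $t\in\R$. For $t\le0$ we close the contour to the right
and obtain zero. By \eqref{sys},
\begin{equation}\label{time}
(\Delta-\pa_t^2)\mathsf w=f\mathsf v,\qquad
(\Delta-\pa_t^2)\mathsf v=f\,\kappa(\pa_t)^2\mathsf w,\qquad
\mathsf w=\pa_\nu\mathsf w=0\ \mbox{ on }\pa\Om\times\R.
\end{equation}

We check that $\mathsf v\not\equiv0$. Fix $x$ and put
$g(s):=\e^{-s^\gamma}v(x,s)$. For $T>0$ and large real $z$, Cauchy's formula
gives
\[\int_0^T\e^{-zt}\mathsf v(x,t)\,\rd t
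=g(z)+\frac{\e^{-zT}}{2\pi i}\int_\Gamma\frac{\e^{sT}g(s)}{s-z}\,\rd s.\]
If $\mathsf v\equiv0$, then $g(z)=O(\e^{-Tz})$ for every $T$. So
$g(\zeta+\zeta^{1-\delta/2})$ is bounded and holomorphic in a half-plane, and it
decays faster than every exponential on the real axis. By the
Phragm\'en--Lindel\"of principle it vanishes. Since $x$ was arbitrary, this
contradicts $v\not\equiv0$.

The system \eqref{time} is real and invariant under translations in time. Taking
real or imaginary parts and translating, we may assume that the solution is real
and that the infimum of $t$ on the support of $\mathsf v$ is $0$. Then also
$\mathsf w=0$ for $t\le0$, by the first equation and the energy estimate.

The functions $u_\pm:=\mathsf v\pm\kappa(\pa_t)\mathsf w$ satisfy
$(\Delta-\pa_t^2)u_\pm=\pm f\kappa(\pa_t)u_\pm$. Thus they solve \eqref{ibvp} with
coefficients $(p_\pm,q_\pm)$ and input $h:=\mathsf v|_{\pa\Om\times\R}$, and
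$\pa_\nu u_+=\pa_\nu\mathsf v=\pa_\nu u_-$. If $h$ vanished on some interval
$(0,T)$, then so would $u_\pm$ and $\mathsf v=\frac12(u_++u_-)$, contrary to our
normalization. This proves (a). For (c), take $\ve_1=\ve_2=0$, $u=-\mathsf w$ and
$R=\mathsf v$.
\end{proof}

\section{Concluding remarks}\label{sec-rem}

We have shown that a smooth wave sent into a medium at rest need not determine
the potential or the wave speed, even if it is observed on the whole boundary for
all times and the medium is almost homogeneous. A uniqueness theorem with zero
initial data must therefore use a specific property of the input, or restrict the
coefficients by more than smoothness and smallness.

Two extensions follow at once. First, let $\Psi$ be a conformal map of a smooth
bounded simply connected planar domain onto the disc. Composition with $\Psi$
gives non-uniqueness in that domain for $p_\pm=|\Psi'|^2(1\pm\ve_1f\circ\Psi)$
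and $q=0$. Second, let $U_\pm=v\pm\kappa w$ be formed from the family in Step 2
above. The inverse Laplace transforms of $\e^{-\sqrt z}\,U_\pm(x,\sqrt z)$ along a
line $\re z=\mathrm{const}$ give the same non-uniqueness for the parabolic
equation $p\,\pa_tu-\Delta u+qu=0$ with zero initial value.

Our two media are mirror images of each other and differ up to the boundary. The
construction does not give an example in which one medium is homogeneous, or in
which the coefficients agree near $\pa\Om$. As noted in the introduction, it also
does not allow the input to be prescribed.

\appendix
\section{Proof of Lemma \ref{lem-res}}\label{sec-app}

We follow the method of Agranovich and Vishik \cite{AV}, keeping track of the
angle between $s$ and the imaginary axis. We have $\beta F^2=(\kappa r^2f)^2$.
Freezing the coefficients at a point and dropping lower order terms turns $Q$
into $(\Delta-z_+)(\Delta-z_-)$, where $\Delta$ is the flat Laplacian and
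\[z_\pm:=\sigma^2\pm\kappa r^2f
=(1\pm\ve_1f)s^2r^2+2s^{1+\alpha}r+s^{2\alpha}\pm\ve_2r^2f.\]
Write $s=|s|\e^{i\phi}$, so that $\cos\phi>|s|^{-\delta}$. The first three terms,
and any $\tau\ge0$, have arguments between $0$ and $2\phi$. The last term is
bounded, whereas $|s|^{-\delta}\lambda^2\to\infty$. Multiplying by $\e^{-i\phi}$
and taking real parts, we obtain for large $R_0$
\begin{equation}\label{sector}
|\tau+z_\pm|\ge\tfrac14|s|^{-\delta}(\tau+\lambda^2)\qquad(\tau\ge0).
\end{equation}

Consider the frozen problem in a half-space. After a Fourier transform in the
tangential variables, with dual variable $\eta$, the operator is
\[(\pa-k_+)(\pa-k_-)(\pa+k_+)(\pa+k_-),\qquad
k_\pm:=\sqrt{|\eta|^2+z_\pm},\quad\re k_\pm>0,\]
where $\pa$ is the inward derivative. Put $\Lambda:=|\eta|+\lambda$, and let $k$
denote either root. Then $|k|\le C\Lambda$. Since
$|k^2+(\im k)^2|\le2|k|\re k$, inequality \eqref{sector} gives
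$\re k\ge c_0|s|^{-\delta}\Lambda$. For $u\in H^1(\R_+)$, integration by parts
shows that
\[\re k\,\|u\|\le\|(\pa-k)u\|,\qquad\mbox{and}\qquad
\re k\,\|u\|\le\|(\pa+k)u\|\ \mbox{ if }u(0)=0.\]
Higher derivatives are recovered from $u'=(\pa\pm k)u\mp ku$. Thus, in the
Sobolev norms with parameter $\Lambda$, each factor gains one order at the cost
$C|s|^\delta$. If $u(0)=u'(0)=0$, then both $u$ and $(\pa+k_-)u$ vanish at $0$.
Therefore
\[\|U\|_{4,s}\le C|s|^{4\delta}\|(\Delta-z_+)(\Delta-z_-)U\|_{0,s}\]
for $U\in H^4\cap H^2_0$ on the half-space, with $\lambda$ frozen as well. In the
whole space the same estimate follows directly from \eqref{sector}.

Cover $M$ by balls of radius $\varrho:=|s|^{-\alpha/2}$ with bounded overlap, and
take a subordinate quadratic partition of unity. In each ball use normal
coordinates on $\mathbb H^{n-1}$ together with $\theta$. All derivatives of
$\sigma^2$ and $\kappa r^2f$ are $O(\lambda^2)$. So the errors due to freezing and
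to lower order terms are at most $C(\varrho+|s|^{-\alpha})\|U\|_{4,s}$. The
commutators with the cut-offs contribute at most
$C(\varrho|s|^\alpha)^{-1}\|U\|_{4,s}$. Summing the squares, we obtain
\[\|U\|_{4,s}\le C|s|^{4\delta}\|QU\|_{0,s}+C|s|^{4\delta-\alpha/2}\|U\|_{4,s}.\]
Since $4\delta<\alpha/2$, the last term is absorbed for large $R_0$. The same
argument with the two factors $(\pa-k)(\pa+k)$, where $k^2=|\eta|^2+\sigma^2$,
gives $\|U\|_{4,s}\le C|s|^{2\delta}\|HU\|_{2,s}$ for
$U\in H^4(M)\cap H^1_0(M)$.

It remains to prove surjectivity. The estimates persist when $(\ve_1,\ve_2)$ is
scaled to zero and $s$ is rotated to $|s|$. For large real $s$, the forms
$-\langle HU,U\rangle$ and $\|HU\|^2$ are coercive on $H^1_0(M)$ and $H^2_0(M)$
respectively. So both operators are surjective at the end of this deformation, by
the Lax--Milgram lemma and elliptic regularity. The method of continuity
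completes the proof.\qed

\end{document}
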